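\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\br}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title[Bounded fundamental class]{Bounded fundamental class and bounded vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Kim that the bounded fundamental class vanishes for geometrically finite, pinched negatively curved manifolds of infinite volume and dimension at least three. We also show that, for every pinched negatively curved manifold of dimension at least three, this class vanishes exactly when the volume form has a bounded primitive. This extends their theorem on $\br$-rank one locally symmetric spaces and supplies the missing implication in their conjecture on the Cheeger constant.
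\end{abstract}

\maketitle

\section{Introduction}

A real singular cochain on a space $M$ is bounded if its values on singular simplices form a bounded set. Such cochains form a complex, whose cohomology $H^*_b(M,\br)$ is the bounded cohomology of $M$. A bounded class may be non-zero although its image in ordinary cohomology is zero. Barge and Ghys \cite{BG88} obtained such classes from exact two-forms on closed surfaces, and Soma \cite{So97} obtained them from volume forms of open hyperbolic three-manifolds. This paper deals with the volume form in arbitrary dimension.

Throughout, $M$ is a connected, oriented, complete Riemannian manifold of dimension $n\geq 3$ with pinched negative curvature, scaled so that its sectional curvatures lie in an interval $[-a^2,-1]$. Integrating the volume form $\omega_M$ over straightened simplices gives a bounded cocycle
$$\widehat\omega_M(\sigma)=\int_{Str(\sigma)}\omega_M,$$
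and $[\widehat\omega_M]\in H^n_b(M,\br)$ is the \textit{bounded fundamental class}. One calls $M$ \textit{geometrically finite} if the one-neighborhood of its convex core has finite volume. Soma proved that, among tame hyperbolic three-manifolds of infinite volume, the class vanishes precisely for the geometrically finite ones. Kim and Kim \cite{KK11,KK15} extended the vanishing to higher dimensions and variable curvature. Our first aim is a simpler proof of their theorem.

\begin{thm}[Kim and Kim]\label{thm1}
If $M$ is geometrically finite and has infinite volume, then $[\widehat\omega_M]=0$ in $H^n_b(M,\br)$.
\end{thm}

The condition $n\geq3$ is left implicit in \cite{KK11}. It cannot be dropped, since the class is non-zero for every pinched negatively curved surface other than a disc or a cylinder \cite[Theorem 1]{FH26}.

We know of two earlier proofs. Kim and Kim use the structure theory of geometrically finite manifolds, solve $d\beta=\omega_M$ in each cusp, and match the solutions with a global primitive through a relative de Rham sequence. The second proof combines Hamenst\"adt's spectral estimate \cite{Ha04}, Buser's inequality \cite{Bu82}, and a theorem of Had\v{z}iosmanovi\'c \cite{Had25} that rests on normal currents and functions of bounded variation.

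Our proof replaces an equation by an inequality. A bounded primitive of $\omega_M$ amounts to a bounded vector field $Y$ with $\dv Y=1$. We show that $\dv Y\geq 1$ near the convex core is enough. Such a field is easy to write down: cut off a Busemann gradient on the thin part and add a field with compact support. Nothing has to be matched, the number and shape of the cusps play no role, and the limited regularity of Busemann functions is harmless. The use of Busemann functions and the passage to the convex core come from \cite{KK11}, as does the idea of integrating along a flow, which goes back to Wienhard \cite{Wi12}. Lower bounds on divergence are a classical tool for estimating Cheeger constants; see \cite{Gri06}.

In dimension three Kim and Kim proved a converse, for which we also give a short argument. Finite generation is assumed in \cite[Section 4]{KK11} as well.

\begin{thm}[Kim and Kim]\label{thm2}
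Let $n=3$, and let $M$ have finitely generated fundamental group, infinite volume and positive injectivity radius. Then $[\widehat\omega_M]=0$ if and only if $M$ is geometrically finite.
\end{thm}

Their other main result is the case of the next theorem in which $M$ is an $\br$-rank one locally symmetric space. They prove it through continuous bounded cohomology, the Van Est isomorphism and a theorem of Burger and Iozzi \cite{BI07}. Had\v{z}iosmanovi\'c \cite{Had25} treated manifolds of bounded geometry, using the triangulations of Sikorav \cite{Si01}. We need neither symmetry nor a bound on the injectivity radius.

\begin{thm}\label{thm3}
The class $[\widehat\omega_M]$ vanishes if and only if $\omega_M=d\beta$ for a smooth bounded form $\beta$ on $M$.
\end{thm}

The proof is one telescoping sum, patterned on Weil's proof of de Rham's theorem \cite{We52}, \cite[\S 9]{BT82}. Forms of the kind that occur in its last step are due to Whitney and also appear in \cite{BI07,Si01,Had25}. What we add is a choice of primitives and of partition of unity for which all bounds remain uniform in the thin part.

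Kim and Kim \cite{KK15} conjectured that, in infinite volume, the class vanishes if and only if the Cheeger constant $h(M)$ is positive. The ``if'' part is proved in \cite{Had25}, and the conjecture is listed as open in \cite{FH26}. Theorem \ref{thm3} gives the other part. It also answers, in pinched negative curvature, Sullivan's question \cite{Su76} whether $h(M)>0$ forces a bounded primitive.

\begin{cor}\label{cor4}
If $M$ has infinite volume, the following are equivalent.
\begin{itemize}
\item[(a)] $[\widehat\omega_M]=0$ in $H^n_b(M,\br)$.
\item[(b)] $h(M)>0$.
\item[(c)] $\omega_M$ has a smooth bounded primitive.
\end{itemize}
All three hold if $M$ is geometrically finite.
\end{cor}

The proof of Theorem \ref{thm1} is complete in Sections \ref{sec-fields}--\ref{sec-gf}. The proof of Theorem \ref{thm3}, in Section \ref{sec-forms}, is independent of it.

\section{Bounded vector fields}\label{sec-fields}

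In this section, we turn a lower bound on the divergence into a bounded primitive. For a vector field or a form, $\|\cdot\|_\infty$ is the supremum of the pointwise norm, where forms are evaluated on unit vectors. Recall that $d(i_Y\omega_M)=(\dv Y)\,\omega_M$ and $\|i_Y\omega_M\|_\infty=\|Y\|_\infty$. Theorem \ref{thm1} needs only the case $\psi=1$ of the following lemma.

\begin{lemma}\label{flow}
Let $Y$ be a smooth bounded vector field on $M$ with $\dv Y\geq1$ near a closed set $C$, and let $\psi:M\to[0,1]$ be smooth. There is a continuous $(n-1)$-form $\beta$ with $\|\beta\|_\infty\leq\|Y\|_\infty$ such that
$$\int_c\psi\,\omega_M=\int_{\partial c}\beta$$
for every piecewise smooth $n$-chain $c$ in $C$.
\end{lemma}

\begin{proof}
Choose a smooth function $g\geq1$ on $M$ that equals $\dv Y$ on $C$. The flow $\Phi_t$ of $-Y$ exists for all time, because $Y$ is bounded and $M$ is complete. Set
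$$u_t=(\psi\circ\Phi_t)\exp\Big(-\int_0^t g\circ\Phi_s\,ds\Big),\qquad\text{so that}\quad 0\leq u_t\leq e^{-t}\quad(t\geq0).$$
Differentiating $u_{t+r}=(u_t\circ\Phi_r)\exp(-\int_0^r g\circ\Phi_s\,ds)$ at $r=0$ gives $\partial_tu_t=-Yu_t-gu_t$. On $C$ the right side is $-\dv(u_tY)$. Hence Stokes' theorem yields
$$\int_c(\psi-u_T)\,\omega_M=\int_{\partial c}\Big(\int_0^Tu_t\,dt\Big)\,i_Y\omega_M.$$
Let $T\to\infty$ and take $\beta=(\int_0^\infty u_t\,dt)\,i_Y\omega_M$.
\end{proof}

\section{Bounded fundamental class}\label{sec-class}

Write $M=\Gamma\backslash X$, where $X$ is the universal cover and $\Gamma$ is the deck group, which is discrete and torsion-free. The straight simplex $[x_0,\ldots,x_k]$ in $X$ is defined inductively as the geodesic cone with apex $x_k$ over $[x_0,\ldots,x_{k-1}]$. Iterated coning parametrizes it smoothly by a cube, so Stokes' theorem applies to it. The chain map $Str$ lifts a singular simplex of $M$, replaces it by the straight simplex with the same vertices, and projects back.

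By Inoue and Yano \cite{IY82}, there is a constant $v$ that bounds the $k$-volume of every straight $k$-simplex for $2\leq k\leq n$. Thus $\widehat\omega_M$ is bounded. Since $n-1\geq2$, every bounded continuous $(n-1)$-form $\beta$ also defines a bounded cochain
$$\widehat\beta(\tau)=\int_{Str(\tau)}\beta .$$

\begin{prop}\label{criterion}
Let $C\subset M$ be the image of a non-empty, closed, convex, $\Gamma$-invariant subset of $X$. If $M$ carries a bounded $C^1$ vector field $Y$ with $\dv Y\geq2$ on $C$, then $[\widehat\omega_M]=0$.
\end{prop}

\begin{proof}
By the usual smoothing in charts \cite[Chapter 2]{Hi76}, we can make $Y$ smooth while changing $Y$ and $\dv Y$ by at most $1/2$ at each point. Let $\beta$ be given by Lemma \ref{flow} with $\psi=1$. By convexity, simplices in $C$ stay in $C$ when straightened, so $\widehat\omega_M=\delta\widehat\beta$ on $C$. The nearest point projection gives a deformation retraction of $M$ onto $C$. As bounded cohomology is homotopy invariant, $[\widehat\omega_M]=0$.
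\end{proof}

\section{Geometrically finite manifolds}\label{sec-gf}

In this section, we construct the vector field required by Proposition \ref{criterion}. We use two classical facts about $X$ and its boundary at infinity $\partial X$.

\begin{itemize}
\item[(B)] A Busemann function $B_\xi$ centered at $\xi\in\partial X$ is of class $C^2$. Its gradient is a unit field depending only on $\xi$, and $\dv\grad B_\xi\geq n-1\geq2$ \cite{HI77}.
\item[(M)] (Margulis lemma.) There is $\epsilon\in(0,1)$ such that, for each $x\in X$, the non-trivial elements $\gamma\in\Gamma$ with $d(x,\gamma x)<2\epsilon$ all have the same fixed set in $\partial X$, and this set has one or two points. Indeed, they generate a torsion-free virtually nilpotent group, which is parabolic or cyclic loxodromic \cite{BGS85}, \cite[Section 3]{Bo95}.
\end{itemize}

The convex core of $M$ is the quotient by $\Gamma$ of the closed convex hull in $X$ of the limit set of $\Gamma$.

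\begin{proof}[Proof of Theorem \ref{thm1}]
If the limit set has fewer than two points, then $\Gamma$ fixes some $\xi\in\partial X$, and Proposition \ref{criterion} applies with $C=M$ and $Y=\grad B_\xi$. Otherwise the convex core $C$ is non-empty. Regard $\ell(x)=\min_{\gamma\neq1}d(x,\gamma x)$ as a continuous function on $M$.

The set $Q=C\cap\{\ell\geq\epsilon\}$ is compact. Indeed, balls of radius $\epsilon/2$ centered in $Q$ are embedded, have at least the Euclidean volume, and lie in the one-neighborhood of $C$. That neighborhood has finite volume, so the closed set $Q$ is bounded.

For $x\in X$ with $\ell(x)<2\epsilon$, let $F(x)\subset\partial X$ be the fixed set given by (M), and let $Z(x)$ be the average of $\grad B_\xi(x)$ over $\xi\in F(x)$. The map $F$ is locally constant and $\Gamma$-equivariant. By (B), $Z$ descends to a $C^1$ field on $\{\ell<2\epsilon\}\subset M$ with $|Z|\leq1$ and $\dv Z\geq2$. Take a smooth function $\chi:M\to[0,1]$ that is supported in $\{\ell<2\epsilon\}$ and equals $1$ on $\{\ell\leq\epsilon\}$. Then $\chi Z$ is a bounded $C^1$ field on $M$, with divergence at least $2$ on $C\setminus Q$.

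As $Q$ is compact, there is a smooth function $f$ with compact support such that $\dv(\chi Z)+f\geq2$ on $C$. Since $M$ has infinite volume, the open set $M\setminus C$ is non-empty, and by changing $f$ there we arrange that $\int_Mf\,\omega_M=0$. A compactly supported $n$-form of integral zero on a connected oriented manifold has a compactly supported primitive \cite[\S 5]{BT82}. So $f=\dv V$ for a smooth field $V$ with compact support. Now apply Proposition \ref{criterion} to $Y=\chi Z+V$.
\end{proof}

\section{Bounded cochains and bounded differential forms}\label{sec-forms}

In this section, we prove Theorem \ref{thm3}. The two ingredients are the cone operator and a partition of unity on $X$.

\subsection{Iterated cones}
For $y\in X$, let $H_t(x)=\exp_y(t\exp_y^{-1}x)$ be the geodesic contraction to $y$, and let $K_y\alpha=\int_0^1(H^*\alpha)(\partial_t,\cdot)\,dt$ be the associated operator of the Poincar\'e lemma. It satisfies $dK_y+K_yd=\mathrm{id}$ on forms of positive degree. On forms of degree $k\geq2$ it does not increase $\|\cdot\|_\infty$; this estimate is classical, see \cite{Gr91}. To check it, put $r=d(x,y)$. The form $K_y\alpha$ vanishes on the radial direction at $x$. By Rauch comparison, $dH_t$ multiplies the length of a vector orthogonal to that direction by at most $\sinh(tr)/\sinh r\leq e^{-(1-t)r}$. Therefore
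$$|K_y\alpha|(x)\leq\|\alpha\|_\infty\int_0^1re^{-(k-1)(1-t)r}\,dt\leq\|\alpha\|_\infty.$$

Let $\omega$ be the volume form of $X$. For $0\leq k\leq n$, define the smooth $(n-k)$-form
$$\omega_{y_1\ldots y_k}=K_{y_1}\cdots K_{y_k}\omega.$$
These forms depend $\Gamma$-equivariantly on the points $y_i$, and induction on $k$ gives
\begin{equation}\label{eq-d}
d\omega_{y_1\ldots y_k}=\sum_{i=1}^k(-1)^{i-1}\omega_{y_1\ldots\widehat{y_i}\ldots y_k}.
\end{equation}
Up to sign, integrating $K_y\alpha$ over a simplex is the same as integrating $\alpha$ over its cone with apex $y$. Hence
\begin{equation}\label{eq-vol}
\omega_{y_1\ldots y_n}(x)=\pm\int_{[x,y_1,\ldots,y_n]}\omega,
\end{equation}
with a sign depending only on $n$. Thus $\|\omega_{y_1\ldots y_k}\|_\infty$ is at most $1$ for $k<n$ and at most $v$ for $k=n$, wherever the points $y_i$ lie.

\subsection{A partition of unity}
Fix an orbit $O$ of $\Gamma$ in $X$.

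\begin{lemma}\label{partition}
There is a smooth, locally finite partition of unity $(\varphi_y)_{y\in O}$ on $X$ such that $\varphi_{\gamma y}\circ\gamma=\varphi_y$ for all $\gamma\in\Gamma$, and $\sum_y|d\varphi_y|$ is bounded.
\end{lemma}

\begin{proof}
The Dirichlet cells $D_y$, $y\in O$, form a locally finite cover of $X$ and overlap in null sets. Take a smooth function $\kappa\geq0$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
$$f_y(x)=\int_{D_y}\kappa(d(x,z))\,dz,\qquad f=\sum_yf_y,\qquad\varphi_y=f_y/f.$$
Then
$$\sum_y|d\varphi_y|(x)\leq\frac{2}{f(x)}\sum_y|df_y|(x)\leq\frac{2\|\kappa'\|_\infty\Vol B(x,1)}{\Vol B(x,1/2)}.$$
These are balls in $X$, so volume comparison bounds the ratio in terms of $n$ and $a$.
\end{proof}

\subsection{The bounded primitive}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\omega_M=d\beta$ with $\beta$ bounded, then $\widehat\omega_M=\delta\widehat\beta$, and the class vanishes.

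For the converse, sum over $(y_1,\ldots,y_k)\in O^k$ to define $T_0=\omega$ and, for $1\leq k\leq n$,
\begin{align*}
T_k&=\sum d\varphi_{y_1}\wedge d\varphi_{y_2}\wedge\cdots\wedge d\varphi_{y_k}\wedge\omega_{y_1\ldots y_k},\\
S_k&=\sum \varphi_{y_1}\,d\varphi_{y_2}\wedge\cdots\wedge d\varphi_{y_k}\wedge\omega_{y_1\ldots y_k}.
\end{align*}
By the two preceding subsections, these forms are smooth, bounded and $\Gamma$-invariant. Compute $dS_k$ with (\ref{eq-d}). The terms that omit $y_i$ with $i\geq2$ disappear because $\sum_yd\varphi_y=0$. Since $\sum_y\varphi_y=1$, what remains is
$$dS_k=T_k+(-1)^{k-1}T_{k-1}.$$
So $\omega=T_0$ differs from $\pm T_n$ by the differential of a bounded invariant form. It remains to find a bounded invariant primitive of $T_n$.

Suppose that $\widehat\omega_M=\delta b$ with $b$ bounded. Write $b(x_1,\ldots,x_n)$ for the value of $b$ on the projection of $[x_1,\ldots,x_n]$ to $M$. This is a bounded $\Gamma$-invariant function, and (\ref{eq-vol}) becomes
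$$\pm\omega_{y_1\ldots y_n}(x)=b(y_1,\ldots,y_n)+\sum_{i=1}^n(-1)^ib(x,y_1,\ldots,\widehat{y_i},\ldots,y_n).$$
Substitute this into $T_n$ at the point $x$. Again every term that omits some $y_i$ disappears, so no regularity of $b$ is needed. We obtain
\begin{align*}
\pm T_n&=\sum b(y_1,\ldots,y_n)\,d\varphi_{y_1}\wedge\cdots\wedge d\varphi_{y_n}\\
&=d\Big(\sum b(y_1,\ldots,y_n)\,\varphi_{y_1}\,d\varphi_{y_2}\wedge\cdots\wedge d\varphi_{y_n}\Big).
\end{align*}
The form in parentheses is smooth, bounded and $\Gamma$-invariant. Hence $\omega$ has a primitive with these properties, and it descends to $M$.
\end{proof}

\section{Cheeger constant and three-manifolds}

In this section, we deduce the remaining statements. When $M$ has infinite volume, $h(M)$ is the infimum of $\Vol(\partial U)/\Vol(U)$ over relatively compact smooth domains $U\subset M$.

\begin{proof}[Proof of Corollary \ref{cor4}]
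Theorem \ref{thm3} shows that (a) implies (c). If $\omega_M=d\beta$, then $\Vol(U)\leq\|\beta\|_\infty\Vol(\partial U)$ by Stokes' theorem, so (c) implies (b). That (b) implies (a) is \cite[Theorem 2]{Had25}, which holds in infinite volume and dimension at least three whenever the curvature is negative and bounded away from zero. The last assertion follows from Theorem \ref{thm1}.
\end{proof}

For three-manifolds we start from the same description of ends as Kim and Kim. It is due to Agol \cite{Ag04}, Bonahon \cite{Bo86} and Hou (see the account in \cite[Section 4]{KK11}), and we do not reprove it. Let $M$ satisfy the hypotheses of Theorem \ref{thm2} and fail to be geometrically finite. Then some end has a closed neighborhood $U\cong S\times[0,\infty)$, with $S$ a closed surface, and there are piecewise smooth maps $f_i:S\to U$ that are homotopic in $U$ to $S\times\{0\}$, leave every compact set, and have area at most $2\pi|\chi(S)|$. Lemma \ref{flow} lets us use these singular surfaces directly, without replacing them by embedded minimal surfaces or triangulating the regions between them.

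\begin{proof}[Proof of Theorem \ref{thm2}]
One direction is Theorem \ref{thm1}. For the other, suppose that $[\widehat\omega_M]=0$ and that $M$ is not geometrically finite, and take $U$ and $f_i$ as above. Theorem \ref{thm3} gives a smooth bounded field $Y$ with $\dv Y=1$ on $M$.

Let $\psi:M\to[0,1]$ be smooth and supported in $S\times(0,t)$ for some $t$. For large $i$, the surface $f_i$ lies in $S\times[t,\infty)$ and is homologous there to $S\times\{t\}$. Adding $S\times[0,t]$ to this homology gives a chain $c$, bounded by $f_i$ and $S\times\{0\}$, with $\int_c\psi\,\omega_M=\pm\int_M\psi\,\omega_M$. By Lemma \ref{flow} with $C=M$,
$$\int_M\psi\,\omega_M\leq\|Y\|_\infty\big(2\pi|\chi(S)|+\Area(S\times\{0\})\big).$$
The right side does not depend on $\psi$, so $U$ has finite volume. But the injectivity radius is positive, so $U$ contains infinitely many disjoint embedded balls of a fixed radius. This is a contradiction.
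\end{proof}

\end{document}
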